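\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A body with a cavity filled with magnetohydrodynamic fluid]
{A Short Proof of Global Existence for a Body with a Cavity Filled with
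Magnetohydrodynamic Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A freely moving rigid body has a cavity filled with a compressible, viscous,
electrically conducting fluid. Huang, M\'acha and Ne\v{c}asov\'a showed that small
$H^2$ data give rise to a unique global strong solution. We give a short proof of
this theorem, local existence included. The Laplacian of the logarithmic density
solves a damped transport equation, and its boundary trace solves a damped ordinary
differential equation. These two equations replace the estimates of tangential and
normal derivatives in boundary charts. All lower order terms are controlled by the
physical energy.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $\cB$ be an insulating rigid body of mass $m>0$, and let $I$ be its (symmetric,
positive definite) inertia tensor about its center of mass. The body encloses a
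cavity $\cC\subset\R^3$, a bounded domain with outer normal $n$, which is occupied by
a compressible conducting fluid. Put $\cS=\cB\cup\cC$. In a frame attached to $\cB$,
with origin at its center of mass, the motion in the absence of external forces obeys
\begin{equation}\label{mhd}
\left.
\begin{aligned}
&\rho_t+\dv(\rho v)=0\\
&(\rho u)_t+\dv(\rho v\otimes u)+\rho\,\omega\times u+\nabla p(\rho)
 =\dv S(\nabla u)+\dv\big(b\otimes b-\tfrac12|b|^2\mathbb I\big)\\
&b_t+\omega\times b-(\omega\times x+\xi)\cdot\nabla b+u\cdot\nabla b+b\dv u
 -b\cdot\nabla u=-\curl\curl b\\
&\dv b=0
\end{aligned}\right\}
\end{equation}
in $(0,\infty)\times\cC$, together with
\begin{equation}\label{bc}
v=0,\qquad b\cdot n=0,\qquad \curl b\times n=0\qquad\text{on }(0,\infty)\times\partial\cC,
\end{equation}
\begin{equation}\label{body}
M'+\omega\times M=0,\qquad M:=I\omega+\int_\cC\rho\,x\times u,\qquad
m\xi=-\int_\cC\rho u .
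\end{equation}
Here $\rho$, $u$ and $b$ are the density, the velocity and the magnetic field,
$\omega$ and $\xi$ are the angular and translational velocities of the body, and
$v=u-\omega\times x-\xi$ is the relative velocity. We extend $u$ to $\cB$ by
$\omega\times x+\xi$. The constitutive laws are
\[
p(\rho)=a\rho^\gamma,\qquad
S(\nabla u)=\mu(\nabla u+\nabla u^\top)+\big(\lambda-\tfrac23\mu\big)\dv u\,\mathbb I,
\]
with $a,\mu>0$, $\lambda\ge0$ and $\gamma>1$.

For incompressible fluids, the inertial motion of a fluid-filled body is analyzed in
\cite{DGMZ}. The compressible problem without magnetic field was treated by Galdi,
M\'acha and Ne\v{c}asov\'a \cite{GMN}. System \eqref{mhd}--\eqref{body} is that of
Huang, M\'acha and Ne\v{c}asov\'a \cite{HMN}, whose Theorem 1.1 gives global strong
solutions for small data. That theorem is our subject. The results of \cite{HMN} on
weak solutions and weak--strong uniqueness are not revisited.

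The proofs in \cite{GMN,HMN} extend the energy method of Matsumura and Nishida
\cite{MN} and Valli \cite{V} for a fixed container. Its hard step is the $H^2$ bound
for the density. The boundary is flattened, interior, tangential and normal
derivatives are estimated separately, the Stokes system recovers the rest, and all the
inequalities are combined with suitable weights. For a fixed container one may instead
use Lagrangian coordinates, maximal regularity and exponential decay; see \cite{DT}
and the references there. In the present problem $|M|$ is conserved, so solutions do
not in general come to rest.

Our argument rests on three observations.
\begin{itemize}
\item The $H^2$ norm of $\sigma=\log(\rho/\bar\rho)$ is controlled by $\Delta\sigma$ and
$\sigma|_{\partial\cC}$. The first solves a damped transport equation in all of $\cC$.
The second is not transported at all, because $v=0$ on $\partial\cC$, and one scalar
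Poisson equation shows that it is damped too.
\item The quadruple $(v,\omega,\xi,b)$ solves a single parabolic equation with a
symmetric positive mass operator. One linear lemma therefore handles the fluid, the body
and the magnetic field.
\item No decay is needed. We use norms that are uniformly local in time. Each linear
term left on a right-hand side is of lower order, and is interpolated against the energy.
\end{itemize}
Several ingredients are borrowed. The interior identity is that of the effective
viscous flux \cite{H,L}, and a transport equation for the Laplacian of the density
appears in Beir\~ao da Veiga's work on steady flows \cite{BdV}. The auxiliary function
in Lemma \ref{flux} is adapted from Crouzeix's proof \cite{C} of Mikhlin's theorem
\cite{M} on the essential Cosserat spectrum. A related decomposition of the flux in a
disc is used by Huang, Xin and Yan \cite{HXY}. The joint variational treatment of body
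and fluid follows \cite{GMN,HMN}, and the linearization used for local existence is of
the kind used in \cite{V}. What we add is the damped equation for the trace and the
resulting way of closing the estimates.

\begin{theorem}\label{main}
Let $\cC$ be of class $C^4$ and let $\bar\rho>0$. There are $\epsilon_0,C_*>0$,
depending only on $\cC,m,I,\mu,\lambda,a,\gamma,\bar\rho$, with the following property.
Let $\rho_0,u_0,b_0\in H^2(\cC)$ and $\omega_0,\xi_0\in\R^3$ satisfy \eqref{bc},
$\dv b_0=0$, $m\xi_0=-\int_\cC\rho_0u_0$, and
\begin{equation}\label{small}
\|\rho_0-\bar\rho\|_{H^2}+\|u_0\|_{H^2}+\|b_0\|_{H^2}+|\omega_0|+|\xi_0|\le\epsilon_0 .
\end{equation}
Then \eqref{mhd}--\eqref{body} has exactly one solution with these initial values such
that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^2(\cC)),\qquad \rho_t\in C([0,T];H^1(\cC)),\\
u\in C([0,T];H^1(\cS)),\qquad u_t\in C([0,T];L^2(\cS))\cap L^2(0,T;H^1(\cS)),\\
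v,\,b\in C([0,T];H^2(\cC))\cap L^2(0,T;H^3(\cC)),\\
b_t\in C([0,T];L^2(\cC))\cap L^2(0,T;H^1(\cC)).
\end{gathered}
\end{equation}
Moreover $\rho\ge\bar\rho/2$, and the sum of norms in \eqref{small}, evaluated at any
later time, is at most $C_*$ times its initial value.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{HMN}. The compatibility conditions are
implicit there, since every solution in the class \eqref{class} satisfies them at
$t=0$. The smallness hypothesis there is $\mathsf E(0)+\mathsf F^{1/2}(0)\le\epsilon$,
where $\mathsf E$ is a higher order energy, $\mathsf F$ is the total energy, and the
threshold likewise depends on the mean density $\bar\rho$. Remark \ref{compare} shows
that smallness of $\mathsf E(0)$ alone implies \eqref{small}. We need neither smallness
of $\mathsf F(0)$ nor simple connectedness of $\cC$.
\end{remark}

\subsection{Notations and standard facts}
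Spatial integrals and function spaces are over $\cC$, and $\|\cdot\|_k$ is the $H^k$
norm. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the parameters in
Theorem \ref{main}. In particular, $C$ never depends on $T$. On $[0,T]$ we set
\[
\|f\|_{\infty,k}=\operatorname*{ess\,sup}_{t}\|f(t)\|_k,\qquad
\|f\|_{2,k}^2=\sup_J\int_J\|f(t)\|_k^2\,\mathrm dt,
\]
where $J$ runs over the subintervals of $[0,T]$ of length at most $1$. Other spatial
norms may take the place of $k$. Note that
$\|f\|_{2,k}\le\min\{1,\sqrt T\}\|f\|_{\infty,k}$. If $y,e,g\ge0$ and $\alpha>0$, then
\begin{equation}\label{damp}
y'+\alpha y+e\le g\quad\Longrightarrow\quad
\sup_t y+\sup_J\int_Je\le C_\alpha\Big(y(0)+\sup_J\int_Jg\Big).
\end{equation}
Indeed, split $\int_0^t\exp(-\alpha(t-s))g(s)\,\mathrm ds$ into unit intervals to bound
$y$, and then integrate the inequality over $J$.

Put $\nu=\lambda+\mu/3>0$ and $L=\mu\Delta+\nu\nabla\dv$. Besides the usual embedding,
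product, trace and interpolation inequalities, we use the following classical facts.
\begin{itemize}
\item[(F1)] Let $k\in\{0,1\}$. If $\phi\in H^1_0$ and $\Delta\phi\in H^k$, then
$\phi\in H^{k+2}$ and $\|\phi\|_{k+2}\lesssim\|\Delta\phi\|_k$. The same holds for $L$.
Hence $\|\phi\|_2\lesssim\|\Delta\phi\|_0+\|\phi\|_{H^{3/2}(\partial\cC)}$ for all
$\phi\in H^2$. Solutions of the Neumann problem for $\Delta$ with data in
$L^2\times H^{1/2}(\partial\cC)$ lie in $H^2$. See \cite[Chapter 4]{McL}.
\item[(F2)] Let $k\in\{1,2,3\}$. If $j\in L^2$, $\dv j=0$, $\curl j\in H^{k-1}$, and
either $j\cdot n=0$ or $j\times n=0$ on $\partial\cC$, then $j\in H^k$ and
$\|j\|_k\lesssim\|j\|_0+\|\curl j\|_{k-1}$. See \cite[Section 2]{ABDG}.
\item[(F3)] On $\R^3$, let $v\in L^2(0,T;H^3)$, $g\in L^1(0,T;H^2)$ and $y_0\in H^2$.
Then $y_t+v\cdot\nabla y=g$, $y(0)=y_0$, has a solution in $C([0,T];H^2)$, with norm at
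most $C\exp(C\|v\|_{L^1H^3})(\|y_0\|_{H^2}+\|g\|_{L^1H^2})$. See
\cite[Theorems 3.14 and 3.19]{BCD}.
\item[(F4)] On $\R^3$, let $v\in L^1(0,T;W^{1,\infty})$, $y\in L^\infty(0,T;L^2)$, and
let $\eta_j$ be spatial mollifiers. Then
$v\cdot\nabla(\eta_j*y)-\eta_j*(v\cdot\nabla y)\to0$ in $L^1(0,T;L^2)$. This is
Friedrichs' commutator lemma; see \cite[Lemma II.1]{DL}.
\end{itemize}

Section \ref{S2} rewrites the system and proves local existence and uniqueness.
Section \ref{S3} contains the density estimate and the proof of Theorem \ref{main}.

\section{Local Existence of Strong Solutions}\label{S2}

We take as unknowns $\sigma=\log(\rho/\bar\rho)$ and $z=(v,\omega,\xi,b)$, and always
write $\rho=\bar\rho e^\sigma$ and $u=u_z=v+\omega\times x+\xi$. Let
\begin{align*}
\HH_k&=\{z\in H^k\times\R^3\times\R^3\times H^k:\ \dv b=0,\ b\cdot n|_{\partial\cC}=0\},\\
\VV&=\{z\in\HH_1:\ v|_{\partial\cC}=0\},\qquad
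\DD=\{z\in\VV\cap\HH_2:\ \curl b\times n|_{\partial\cC}=0\}.
\end{align*}
The norm of $\HH_k$ is again denoted by $\|\cdot\|_k$. The inner product of $\HH_0$ is
$(\cdot,\cdot)$, and $\VV\subset\HH_0\subset\VV'$. With
$w=v\cdot\nabla u+\omega\times u$, define
\begin{align*}
\cM_\rho z&=\Big(\rho u,\ I\omega+\int\rho\,x\times u,\ m\xi+\int\rho u,\ b\Big),\\
\cA z&=(-Lv,\ 0,\ 0,\ \curl\curl b),\\
\cQ_\rho(z)&=\Big(\curl b\times b-\rho w,\ -\omega\times I\omega-\int\rho\,x\times w,\
 -m\,\omega\times\xi-\int\rho w,\ \curl(v\times b)\Big).
\end{align*}
For $z\in\DD$ all three lie in $\HH_0$, because $\curl b$ and $v\times b$ have zero
tangential trace. For $z\in\DD$ and $\hat z\in\VV$,
\begin{align}
(\cM_\rho z,\hat z)&=\int\rho\,u\cdot\hat u+I\omega\cdot\hat\omega+m\,\xi\cdot\hat\xi
 +\int b\cdot\hat b,\label{mass}\\
(\cA z,\hat z)&=\fa(z,\hat z):=\int\big(\mu\nabla v:\nabla\hat v+\nu\dv v\dv\hat v
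 +\curl b\cdot\curl\hat b\big).\notag
\end{align}
Formula \eqref{mass} holds on all of $\HH_0$. By (F2), $\|z\|_0^2+\fa(z,z)$ is equivalent
to $\|z\|_1^2$ on $\VV$. Finally, put $\pi(\sigma)=p(\bar\rho e^\sigma)-p(\bar\rho)$ and
$\kappa=\pi'(0)=\gamma p(\bar\rho)>0$, and identify $\nabla\pi$ with $(\nabla\pi,0,0,0)$.

We claim that, for positive densities and data as in Theorem \ref{main}, the system
\eqref{mhd}--\eqref{body} is equivalent to
\begin{align}
&\sigma_t+v\cdot\nabla\sigma+\dv v=0,\label{sig}\\
&\cM_\rho z_t+\cA z+\nabla\pi(\sigma)=\cQ_\rho(z),\qquad z(t)\in\DD.\label{z}
\end{align}
Equation \eqref{sig} is the continuity equation. The first and last components of
\eqref{z} are the momentum and induction equations, since $\dv S(\nabla u)=Lv$ and
$b\cdot\nabla(\omega\times x)=\omega\times b$. For the other two, let
$P=m\xi+\int\rho u$. The continuity equation and \eqref{bc} give
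$\ddt\int\rho\phi=\int\rho(\phi_t+v\cdot\nabla\phi)$. Using also
$\omega\times(x\times u)=(\omega\times x)\times u+x\times(\omega\times u)$, we obtain
\begin{align*}
M'+\omega\times M+\xi\times P&=I\omega'+\omega\times I\omega+\int\rho\,x\times(u_t+w),\\
P'+\omega\times P&=m\xi'+m\,\omega\times\xi+\int\rho(u_t+w).
\end{align*}
The middle components of \eqref{z} say that the right-hand sides vanish. Since $P(0)=0$
and $P'+\omega\times P=0$ preserves $|P|$, this is equivalent to \eqref{body}.

We look for $\sigma\in\YY_T$ and $z\in\XX_T$, where
\begin{gather*}
\YY_T=C([0,T];H^2)\cap C^1([0,T];H^1),\\
\XX_T=\{z\in L^2(0,T;\HH_3\cap\DD):\ z_t\in L^2(0,T;\VV)\cap L^\infty(0,T;\HH_0)\},\\
\tn{z}=\|z\|_{\infty,2}+\|z\|_{2,3}+\|z_t\|_{\infty,0}+\|z_t\|_{2,1}.
\end{gather*}
By the standard embedding $L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset C([0,T];H^2)$, we have
$\XX_T\subset C([0,T];\DD)$. A \emph{solution on $[0,T]$} is a pair
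$(\sigma,z)\in\YY_T\times\XX_T$ satisfying \eqref{sig}--\eqref{z}. Solving \eqref{z} for
$z_t$ shows that then $z_t\in C([0,T];\HH_0)$. So these are exactly the solutions in the
class \eqref{class} with $\rho>0$.

\begin{theorem}\label{local}
There are $\tau\in(0,1]$, $\epsilon_1>0$ and $C_1\ge1$ such that, for all
$\sigma_0\in H^2$ and $z_0\in\DD$ with
$\epsilon:=\|\sigma_0\|_2+\|z_0\|_2\le\epsilon_1$, there is a solution on $[0,\tau]$
with these data and
\[
\|\sigma\|_{\infty,2}+\tn{z}\le C_1\epsilon .
\]
Moreover, two solutions on an interval $[0,T]$, of any size, coincide if their initial
values do.
\end{theorem}

The proof occupies the rest of this section. Its linear and nonlinear estimates are used
again in Section \ref{S3}.

\subsection{The continuity equation}

\begin{lemma}\label{transport}
Let $v\in L^2(0,T;H^3)\cap C([0,T];H^2\cap H^1_0)$.
\begin{itemize}
\item[(a)] If $y\in C([0,T];L^2)$, $g\in L^1(0,T;L^2)$ and $y_t+v\cdot\nabla y=g$ in the
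sense of distributions, then $\ddt\|y\|_0^2=\int(y^2\dv v+2gy)$.
\item[(b)] If $T\le1$ and $\sigma_0\in H^2$, then \eqref{sig} has a unique solution
$\sigma\in\YY_T$ with $\sigma(0)=\sigma_0$, and
\[
\|\sigma\|_{\infty,2}\lesssim \exp(C\|v\|_{2,3})\big(\|\sigma_0\|_2+\sqrt T\|v\|_{2,3}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|v|\lesssim\|v\|_3\operatorname{dist}(x,\partial\cC)$. Take
$\chi_j\in C_c^\infty(\cC)$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|\lesssim j$, equal
to $1$ at distance more than $1/j$ from $\partial\cC$. Then $y\,v\cdot\nabla\chi_j\to0$
in $L^1(0,T;L^2)$. Hence the extensions of $y,v,g$ by zero satisfy the equation on
$\R^3$. Mollify, multiply by the mollified $y$, and pass to the limit by (F4).

(b) Extend $v$ and $\sigma_0$ to $\R^3$ by a Sobolev extension operator, apply (F3) with
$g=-\dv v$, and restrict to $\cC$. The equation gives $\sigma_t\in C([0,T];H^1)$, and
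(a) gives uniqueness.
\end{proof}

\subsection{The linear system for the fluid, the body and the field}

\begin{lemma}\label{elliptic}
Let $k\in\{0,1\}$, $g\in\HH_k$ and $z\in\VV$. If $(z,\phi)+\fa(z,\phi)=(g,\phi)$ for all
$\phi\in\VV$, then $z\in\DD\cap\HH_{k+2}$, $z+\cA z=g$, and
$\|z\|_{k+2}\lesssim\|g\|_k$.
\end{lemma}

\begin{proof}
Taking $\phi=z$ gives $\|z\|_1\lesssim\|g\|_0$. The components decouple, and (F1)
handles $v$. Let $h$ be the last component of $g-z$. Then
$\int\curl b\cdot\curl\eta=\int h\cdot\eta$ for all solenoidal $\eta\in H^1$ tangent to
$\partial\cC$. Both sides also vanish when $\eta=\nabla q$ with $q\in H^2$. By the
Neumann part of (F1), every $\eta\in H^1$ is a sum of two such fields, so the identity
holds on all of $H^1$. Thus $j=\curl b$ satisfies $\curl j=h$ and $j\times n=0$. Apply
(F2) first to $j$ and then to $b$.
\end{proof}

Suppose $\|\sigma\|_2\le1$. Then $\rho$ is bounded above and away from zero. So
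$(\cM_\rho y,y)$ is equivalent to $\|y\|_0^2$ by \eqref{mass}, and
$\|\cM_\rho y\|_k\lesssim\|y\|_k$ for $k=0,1$. If $\sigma\in\YY_T$ and
$y\in H^1(0,T;\VV)$, then
\begin{equation}\label{dmass}
\ddt(\cM_\rho y,y)=2(\cM_\rho y_t,y)+\int\rho_t|u_y|^2,\qquad
\Big|\int\rho_t|u_y|^2\Big|\lesssim\|\sigma_t\|_1\|y\|_1\|y\|_0 .
\end{equation}

\begin{lemma}\label{parabolic}
There is $\delta_0>0$ such that the following holds for every $T>0$. Let
$\sigma\in\YY_T$ with $\|\sigma\|_{\infty,2}\le1$ and
$\|\sigma_t\|_{\infty,1}\le\delta_0$. Let $z_0\in\DD$, and let
$f\in C([0,T];\HH_0)\cap L^2(0,T;\HH_1)$ with $f_t\in L^2(0,T;\VV')$. Then
\[
\cM_\rho z_t+z+\cA z=f,\qquad z(0)=z_0,
\]
has a unique solution $z\in\XX_T$, and
\begin{align}
\|z_t\|_{\infty,0}+\|z_t\|_{2,1}&\lesssim\|z_0\|_2+\|f(0)\|_0+\|f_t\|_{2,\VV'},\label{par1}\\
\tn{z}&\lesssim\|z_0\|_2+\|f\|_{\infty,0}+\|f\|_{2,1}+\|f_t\|_{2,\VV'}.\label{par2}
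\end{align}
\end{lemma}

\begin{proof}
Choose increasing finite-dimensional spaces $\VV_j\ni z_0$ whose union is dense in
$\VV$. Let $z^j\in H^2(0,T;\VV_j)$ solve the linear ordinary differential system
\[
(\cM_\rho z^j_t,\phi)+(z^j,\phi)+\fa(z^j,\phi)=(f,\phi)\quad(\phi\in\VV_j),\qquad z^j(0)=z_0,
\]
and put $y=z^j_t$. At $t=0$ the choice $\phi=y(0)$ gives
$\|y(0)\|_0\lesssim\|f(0)-z_0-\cA z_0\|_0$. Differentiating in time and taking $\phi=y$,
we get
\[
\ddt(\cM_\rho y,y)+2\|y\|_0^2+2\fa(y,y)=2\langle f_t,y\rangle-\int\rho_t|u_y|^2 .
\]
If $\delta_0$ is small, \eqref{dmass} yields
$\ddt(\cM_\rho y,y)+c\|y\|_1^2\lesssim\|f_t\|_{\VV'}^2$ with $c>0$. By \eqref{damp},
$z^j$ satisfies \eqref{par1}. A subsequence therefore converges weakly in
$H^1(0,T;\VV)$ to a weak solution $z$, which also satisfies \eqref{par1}. Lemma
\ref{elliptic} with $g=f-\cM_\rho z_t$ gives $\|z\|_{k+2}\lesssim\|f\|_k+\|z_t\|_k$ for
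$k=0,1$ and almost every $t$. Hence $z\in\XX_T$ and \eqref{par2} holds. For uniqueness,
test the homogeneous equation with $z$ and use \eqref{dmass}.
\end{proof}

\subsection{The nonlinear terms}
Equation \eqref{z} can be written as
\begin{equation}\label{f}
\cM_\rho z_t+z+\cA z=f(\sigma,z):=z+\cQ_\rho(z)-\nabla\pi(\sigma).
\end{equation}
Suppose $\|\sigma\|_2\le1$. Since $H^2$ is an algebra and $\pi$ is an entire function
with $\pi(0)=0$,
\begin{equation}\label{pi}
\|\pi(\sigma)\|_k\lesssim\|\sigma\|_k\quad(k=0,1,2),\qquad
\|\pi(\sigma)-\kappa\sigma\|_2\lesssim\|\sigma\|_2^2 .
\end{equation}
The map $\cQ_\rho$ is quadratic in $z$, and in each of its terms at most one factor
carries a derivative. Let $\cQ_\rho(\cdot,\cdot)$ be the associated symmetric bilinear
map. The product rules $H^2\cdot H^k\subset H^k$ $(k=0,1)$ and $H^1\cdot H^1\subset L^3$
give
\begin{equation}\label{Q}
\|\cQ_\rho(z,\hat z)\|_0\lesssim\|z\|_2\|\hat z\|_1,\qquad
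\|\cQ_\rho(z)\|_1\lesssim\|z\|_2^2\qquad(z\in\DD,\ \hat z\in\VV).
\end{equation}

\begin{lemma}\label{nonlinear}
Let $(\sigma,z)\in\YY_T\times\XX_T$ satisfy \eqref{sig}, with
$\|\sigma\|_{\infty,2}\le1$ and $\tn{z}\le1$. Then
\begin{equation}\label{sigt}
\|\sigma_t\|_k\lesssim\|z\|_{k+1}\qquad(k=0,1).
\end{equation}
The function $f=f(\sigma,z)$ has the regularity required in Lemma \ref{parabolic}, and
\begin{align}
\|f\|_{\infty,0}+\|f\|_{2,1}&\lesssim\|z\|_{\infty,0}+\|z\|_{2,1}+\|\sigma\|_{\infty,2}+\tn{z}^2,\label{f1}\\
\|f_t\|_{2,\VV'}&\lesssim\|z_t\|_{2,0}+\|z\|_{2,1}+\tn{z}^2 .\label{f2}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{sigt} is read off from \eqref{sig}, and \eqref{f1} follows from
\eqref{pi} and \eqref{Q}. Next,
$\|\partial_t\nabla\pi(\sigma)\|_{\VV'}\lesssim\|\sigma_t\|_0\lesssim\|z\|_1$. The density
enters $\cQ_\rho(z)$ only through $\rho w$, and $\|w\|_1\lesssim\|z\|_2^2$. Hence
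\[
\|\partial_t\cQ_\rho(z)\|_0\lesssim\|\cQ_\rho(z,z_t)\|_0+\|\rho_tw\|_0
\lesssim\|z\|_2\|z_t\|_1+\|z\|_2^3,
\]
which proves \eqref{f2}.
\end{proof}

\begin{remark}\label{compare}
The quantity $\mathsf E(0)$ of \cite{HMN} dominates the squares of
$\|\rho_0-\bar\rho\|_2$, of the $H^1$ norms of $v_0$ and $b_0$, of the $L^2(\cS)$ norms
of $u_0$ and $u_t(0)$, and of $\|b_t(0)\|_0$. Here the time derivatives are computed from
the equations. So, when $\mathsf E(0)$ is small,
$\|\sigma_0\|_2+\|z_0\|_1+\|z_t(0)\|_0\lesssim\mathsf E(0)^{1/2}$. By \eqref{f}, Lemma
\ref{elliptic} and \eqref{Q},
\[
\|z_0\|_2\lesssim\|z_t(0)\|_0+\|z_0\|_0+\|\sigma_0\|_1+\|z_0\|_1\|z_0\|_2 .
\]
Absorbing the last term gives $\|z_0\|_2\lesssim\mathsf E(0)^{1/2}$, and \eqref{small}
follows.
\end{remark}

\subsection{The fixed point}
Given $\tilde z\in\XX_\tau$, we solve in turn
\begin{equation}\label{scheme}
\sigma_t+\tilde v\cdot\nabla\sigma+\dv\tilde v=0,\qquad
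\cM_\rho z_t+z+\cA z=f(\sigma,\tilde z),\qquad(\sigma,z)(0)=(\sigma_0,z_0).
\end{equation}

\begin{lemma}\label{difference}
Let $\tau\le1$, and let $(\tilde z_i,\sigma_i,z_i)\in\XX_\tau\times\YY_\tau\times\XX_\tau$,
$i=1,2$, satisfy \eqref{scheme} with the same data. If $\tn{\tilde z_i}$, $\tn{z_i}$ and
$\|\sigma_i\|_{\infty,2}$ are at most $R$, then
\[
\|z_1-z_2\|_{2,1}\le C_R\sqrt\tau\,\|\tilde z_1-\tilde z_2\|_{2,1},
\]
where $C_R$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$. With that convention \eqref{dmass},
\eqref{Q} and \eqref{sigt} remain valid. Put $Y=\|\tilde z_1-\tilde z_2\|_{2,1}$. The
function $s=\sigma_1-\sigma_2$ satisfies
\[
s_t+\tilde v_1\cdot\nabla s=-(\tilde v_1-\tilde v_2)\cdot\nabla\sigma_2-\dv(\tilde v_1-\tilde v_2),
\]
so Lemma \ref{transport}(a) gives $\|s\|_{\infty,0}\lesssim\sqrt\tau\,Y$. The function
$y=z_1-z_2$ satisfies $\cM_{\rho_1}y_t+y+\cA y=g_1+g_2$, where
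\begin{align*}
g_1&=\tilde z_1-\tilde z_2+\cQ_{\rho_1}(\tilde z_1+\tilde z_2,\tilde z_1-\tilde z_2),\\
\langle g_2,\phi\rangle&=-\int(\rho_1-\rho_2)(\partial_tu_2+\tilde w_2)\cdot u_\phi
 +\int\big(\pi(\sigma_1)-\pi(\sigma_2)\big)\dv u_\phi\qquad(\phi\in\VV).
\end{align*}
By \eqref{Q}, and by H\"older's inequality with exponents $2,3,6$,
\[
\|g_1\|_0\lesssim\|\tilde z_1-\tilde z_2\|_1,\qquad
\|g_2\|_{\VV'}\lesssim(1+\|\partial_tz_2\|_1)\|s\|_0 .
\]
Thus the norms of $g_1$ in $L^1(0,\tau;\HH_0)$ and of $g_2$ in $L^2(0,\tau;\VV')$ are both
$\lesssim\sqrt\tau\,Y$. Testing with $y$ and using \eqref{dmass}, we find
\[
\ddt(\cM_{\rho_1}y,y)+c\|y\|_1^2\lesssim\|y\|_0^2+\|g_1\|_0\|y\|_0+\|g_2\|_{\VV'}^2 .
\]
Gr\"onwall's lemma gives
$\|y\|_{\infty,0}^2+\|y\|_{2,1}^2\lesssim\sqrt\tau\,Y\|y\|_{\infty,0}+\tau Y^2$, and the
claim follows by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
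For $\tau\le1$ and $\epsilon\le r\le1$, let
\[
K=\{\tilde z\in\XX_\tau:\ \tn{\tilde z}\le r,\ \|\tilde z(0)\|_0\le\epsilon\}.
\]
This set contains $0$. By weak compactness it is closed in $L^2(0,\tau;\VV)$. For
$\tilde z\in K$, Lemma \ref{transport}(b) gives
$\|\sigma\|_{\infty,2}\lesssim\epsilon+\sqrt\tau\,r$. If $r$ is small, then
$\|\sigma\|_{\infty,2}\le1$ and, by \eqref{sigt}, $\|\sigma_t\|_{\infty,1}\le\delta_0$.
So Lemma \ref{parabolic} provides $z$. We have
$\|\tilde z\|_{\infty,0}\le\epsilon+\tau r$ and
$\|\tilde z\|_{2,1}+\|\tilde z_t\|_{2,0}\le\sqrt\tau\,r$. Hence \eqref{par2}, \eqref{f1}
and \eqref{f2} give
\[
\|\sigma\|_{\infty,2}+\tn{z}\le C_0(\epsilon+\sqrt\tau\,r+r^2),
\]
with $C_0\ge1$ independent of $\tau$. Fix $\tau$ so that $C_0\sqrt\tau\le1/3$ and so that
the factor in Lemma \ref{difference}, with $R=1$, is at most $1/2$. Take
$r=3C_0\epsilon$. If $\epsilon_1$ is small, the right-hand side above is at most $r$.
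Then $\tilde z\mapsto z$ maps $K$ into itself and is a contraction for
$\|\cdot\|_{2,1}$. Its fixed point is the required solution, with $C_1=3C_0$.

Given two solutions on $[0,T]$, let $R$ bound their norms. Lemma \ref{difference} with
$\tilde z_i=z_i$ shows that $z_1=z_2$, and hence $\sigma_1=\sigma_2$, on an interval whose
length depends only on $R$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Global Existence of Strong Solutions}\label{S3}

Throughout this section, except in Lemma \ref{flux}, $(\sigma,z)$ is a solution on
$[0,T]$, and
\[
\epsilon:=\|\sigma(0)\|_2+\|z(0)\|_2,\qquad N:=\|\sigma\|_{\infty,2}+\tn{z}\le1 .
\]

\subsection{The energy estimate}

\begin{lemma}\label{energy}
We have $\|\sigma\|_{\infty,0}+\|z\|_{\infty,0}\lesssim\epsilon$.
\end{lemma}

\begin{proof}
Let $\Pi(\rho)=\big(p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)\big)/(\gamma-1)$. It is
comparable to $\sigma^2$, because $\sigma$ is bounded. Since $\rho\Pi'-\Pi=\pi$, the
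continuity equation gives $\ddt\int\Pi=\int v\cdot\nabla\pi$. In $(\cQ_\rho(z),z)$ the
terms containing $\omega\times$ vanish. The two magnetic terms cancel, because
$\int\curl(v\times b)\cdot b=-\int(\curl b\times b)\cdot v$. What is left is
\[
(\cQ_\rho(z),z)=-\int\rho\,(v\cdot\nabla u)\cdot u=-\frac12\int\rho_t|u|^2 .
\]
Testing \eqref{z} with $z$ and using \eqref{dmass}, we obtain
\[
\ddt\Big(\frac12(\cM_\rho z,z)+\int\Pi\Big)+\fa(z,z)=0 .\qedhere
\]
\end{proof}

\subsection{The density estimate}
We first show that, to leading order, the Lam\'e system expresses $\dv v$ in terms of
$\sigma$, with one coefficient in the interior and another on the boundary.

\begin{lemma}\label{flux}
Let $v\in H^3\cap H^1_0$ and $\sigma\in H^2$. Put $\theta=\dv v$ and
$F=-Lv+\kappa\nabla\sigma$. Then
\begin{gather}
(\mu+\nu)\Delta\theta=\kappa\Delta\sigma-\dv F,\label{int}\\
\|(2\mu+\nu)\theta-\kappa\sigma\|_{H^{3/2}(\partial\cC)}
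\lesssim\|\Delta\sigma\|_0+\|F\|_1+\|\sigma\|_1+\|v\|_2 .\label{bdry}
\end{gather}
\end{lemma}

\begin{proof}
Taking the divergence of $F$ gives \eqref{int}. Let $E$ be the right-hand side of
\eqref{bdry}, and put $q=\kappa\sigma-\nu\theta$, so that
\[
\mu\Delta v=\nabla q-F .
\]
Write $q=q_0+h$, where $q_0\in H^2\cap H^1_0$ and $h\in H^2$ is harmonic. By (F1) and
\eqref{int},
\[
\|q_0\|_2\lesssim\|\Delta q\|_0\lesssim E,\qquad \|h\|_1\le\|q\|_1+\|q_0\|_1\lesssim E .
\]
Fix $d\in C^4(\overline\cC)$ with $d=0$ and $\nabla d=n$ on $\partial\cC$. The signed
distance function, cut off away from the boundary, will do \cite[Lemma 14.16]{GT}. Define
\[
\psi=2\mu\,v\cdot\nabla d-d\,h\in H^2\cap H^1_0 .
\]
In $\Delta\psi$ the two terms containing $\nabla h$ cancel:
\[
\Delta\psi=2(\nabla q_0-F)\cdot\nabla d+4\mu\nabla v:\nabla^2d+2\mu\,v\cdot\nabla\Delta d-h\Delta d .
\]
Hence $\|\Delta\psi\|_1\lesssim E$, and (F1) gives $\|\psi\|_3\lesssim E$. On
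$\partial\cC$ we have $v=0$, so $\partial_nv\cdot n=\theta$ there. We also have $d=0$ and
$h=q$ there. Therefore
\[
\nabla\psi\cdot\nabla d=2\mu\theta-q=(2\mu+\nu)\theta-\kappa\sigma\qquad\text{on }\partial\cC .
\]
Since $\|\nabla\psi\cdot\nabla d\|_2\lesssim E$, the trace theorem gives \eqref{bdry}.
\end{proof}

\begin{lemma}\label{density}
With $F=-Lv+\kappa\nabla\sigma$, we have
\[
\|\sigma\|_{\infty,2}\lesssim\epsilon+\|F\|_{2,1}+\|\sigma\|_{\infty,1}+\|z\|_{2,2}+N^2 .
\]
\end{lemma}

\begin{proof}
\emph{The Laplacian.} Let $y=\Delta\sigma$ and $\alpha=\kappa/(\mu+\nu)$. Applying
$\Delta$ to \eqref{sig} and using \eqref{int}, we get
\[
y_t+v\cdot\nabla y+\alpha y=\frac{\dv F}{\mu+\nu}-\Delta v\cdot\nabla\sigma-2\nabla v:\nabla^2\sigma .
\]
The last two terms, and also $y\dv v$, have $L^2$ norm $\lesssim\|v\|_3\|\sigma\|_2$.
Lemma \ref{transport}(a) and Young's inequality give
\[
\ddt\|y\|_0^2+\alpha\|y\|_0^2\lesssim\|F\|_1^2+N^2\|v\|_3^2 .
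\]
By \eqref{damp},
\begin{equation}\label{lap}
\|\Delta\sigma\|_{\infty,0}\lesssim\epsilon+\|F\|_{2,1}+N^2 .
\end{equation}

\emph{The trace.} Let $s=\sigma|_{\partial\cC}$ and $\beta=\kappa/(2\mu+\nu)$. Every term
of \eqref{sig} lies in $C([0,T];H^1)$, and $v\cdot\nabla\sigma$ has zero trace. Hence
$s_t=-\theta|_{\partial\cC}$, which lies in $L^2(0,T;H^{3/2}(\partial\cC))$. Thus $s$
solves the ordinary differential equation
\[
s_t+\beta s=-\frac{(2\mu+\nu)\theta-\kappa\sigma}{2\mu+\nu}\bigg|_{\partial\cC}
\]
in the Hilbert space $H^{3/2}(\partial\cC)$. Take the inner product with $s$ and use
\eqref{bdry} and \eqref{damp}. This yields
\[
\sup_t\|s\|_{H^{3/2}(\partial\cC)}\lesssim
\epsilon+\|\Delta\sigma\|_{\infty,0}+\|F\|_{2,1}+\|\sigma\|_{\infty,1}+\|z\|_{2,2}.
\]
Since $\|\sigma\|_2\lesssim\|\Delta\sigma\|_0+\|s\|_{H^{3/2}(\partial\cC)}$ by (F1), the
lemma follows from \eqref{lap}.
\end{proof}

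\subsection{The uniform bound}

\begin{lemma}\label{apriori}
There are $\delta\in(0,1]$ and $C_2\ge1$, independent of $T$, such that $N\le\delta$
implies $N\le C_2\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{sigt}, Lemma \ref{parabolic} applies to \eqref{f} when $\delta$ is small.
Collect the lower order norms in
\[
\Lambda=\|\sigma\|_{\infty,1}+\|z\|_{\infty,0}+\|z\|_{2,2}.
\]
Equation \eqref{z} gives $\|z_t\|_0\lesssim\|z\|_2+\|\sigma\|_1$. So \eqref{f2} becomes
$\|f_t\|_{2,\VV'}\lesssim\Lambda+N^2$. Also $\|f(0)\|_0\lesssim\epsilon$, and
\eqref{par1} gives
\[
\|z_t\|_{2,1}\lesssim\epsilon+\Lambda+N^2 .
\]
The first component of \eqref{z} says that
\[
F=-\rho u_t+(\curl b\times b-\rho w)-\nabla\big(\pi(\sigma)-\kappa\sigma\big).
\]
Hence $\|F\|_1\lesssim\|z_t\|_1+N^2$ by \eqref{pi} and \eqref{Q}, and Lemma \ref{density}
gives
\[
\|\sigma\|_{\infty,2}\lesssim\epsilon+\Lambda+N^2 .
\]
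Inserting this into \eqref{f1} and \eqref{par2}, we obtain the same bound for $\tn{z}$.
Thus
\[
N\lesssim\epsilon+\Lambda+N^2 .
\]
For every $\eta>0$ we have $\|\sigma\|_1\le\eta\|\sigma\|_2+C_\eta\|\sigma\|_0$ and
$\|z\|_2\le\eta\|z\|_3+C_\eta\|z\|_0$. By Lemma \ref{energy}, it follows that
$\Lambda\le\eta N+C'_\eta\epsilon$. Choose $\eta$ and $\delta$ small enough to absorb
$\eta N$ and $N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\epsilon_0$, the left-hand side of \eqref{small} is comparable to
$\epsilon=\|\sigma_0\|_2+\|z_0\|_2$. We may therefore assume that
\[
C_2\epsilon\le\epsilon_1,\qquad(1+C_1)C_2\epsilon\le\delta .
\]
Theorem \ref{local} and Lemma \ref{apriori} give a solution on $[0,\tau]$ with
$N\le C_2\epsilon$. Suppose that we have such a solution on $[0,T]$. Then
$\|\sigma(T)\|_2+\|z(T)\|_2\le C_2\epsilon\le\epsilon_1$, so Theorem \ref{local} continues
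it to $[0,T+\tau]$, with $N\le(1+C_1)C_2\epsilon\le\delta$. Lemma \ref{apriori} restores
the bound $N\le C_2\epsilon$ on the longer interval. By induction the solution is global,
and
\[
\|\sigma(t)\|_2+\|z(t)\|_2\le C_2\epsilon\qquad(t\ge0).
\]
As shown at the beginning of Section \ref{S2}, it solves \eqref{mhd}--\eqref{body} and has
the regularity \eqref{class}. After decreasing $\epsilon_0$, the last inequality gives
$\rho\ge\bar\rho/2$ and the stated bound.

Finally, consider another solution in the class \eqref{class} with the same data. Its
density is continuous in $(t,x)$ up to the boundary and is initially positive. As long as
it stays positive, the two solutions agree by Theorem \ref{local}, so it is at least
$\bar\rho/2$. It therefore never vanishes, and the solutions agree for all time.
\end{proof}

\end{document}
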